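\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mo}[1]{\mathcal{M}_{0,#1}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Singularities of Schubert curves with respect to positive flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study one-dimensional Schubert problems on Grassmannians. Levinson conjectured that the
solution curve is smooth whenever the flags osculate the rational normal curve at real points.
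We show that this fails for totally positive flags, the general setting of the Shapiro--Shapiro
conjecture. For such flags, every singularity $y_1^{m_1}=\cdots=y_s^{m_s}$ occurs on a Schubert
curve, and a node occurs on a section of $G(5,10)$ by $24$ Schubert divisors.

For the rational normal curve itself, we prove the conjecture for all curves in a Schubert
variety of hook shape, with any number of osculation points. The same curves disprove a second
conjecture of Levinson, on fibers with two singular points. The smoothness conjecture for the
rational normal curve remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Osculating flags and positive flags}
Let $G(k,n)$ be the Grassmannian of $k$-planes in $\CC^n$. Given partitions
$\lambda_\bullet=(\lambda_1,\dots,\lambda_r)$ and complete flags $F^\bullet=(F^1,\dots,F^r)$, we
form the scheme-theoretic intersection of Schubert varieties
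\[
S(\lambda_\bullet,F^\bullet)=\bigcap_{i=1}^r\Omega(\lambda_i,F^i).
\]
Its expected dimension is $\rho(\lambda_\bullet)=k(n-k)-\sum|\lambda_i|$. If the flags osculate
the rational normal curve at distinct points $p_1,\dots,p_r\in\PP^1$, we write
$S(\lambda_\bullet,p_\bullet)$. This scheme is empty or has the expected dimension \cite{EH83}.
For real points, much more is known.

\begin{thm}\emph{\cite{MTV09}}\label{thm:MTV}
Let $p_1,\dots,p_r$ be real and $\rho(\lambda_\bullet)=0$. Then every point of
$S(\lambda_\bullet,p_\bullet)$ is real and reduced.
\end{thm}

\begin{thm}\emph{\cite[Corollary 2.9]{Lev}}\label{thm:Lev}
Let $p_1,\dots,p_r$ be real and $\rho(\lambda_\bullet)=1$. Then the curve
$S(\lambda_\bullet,p_\bullet)$ is smooth at each of its real points.
\end{thm}

Theorem \ref{thm:Lev} allows pairs of conjugate singular points. Levinson made two conjectures
about singularities, both for an arbitrary $\lambda_\bullet$ with $\rho(\lambda_\bullet)=1$.

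\begin{conj}\emph{\cite[Conjecture 4.4]{Lev}}\label{conj:smooth}
If $p_1,\dots,p_r$ are real, then $S(\lambda_\bullet,p_\bullet)$ is a smooth complex curve.
\end{conj}

\begin{conj}\emph{\cite[Conjecture 4.2]{Lev}}\label{conj:codim}
The set of $p_\bullet\in\Mo{r}$ for which $S(\lambda_\bullet,p_\bullet)$ has two or more singular
points has codimension at least two.
\end{conj}

Theorem \ref{thm:MTV} was conjectured by B.~Shapiro and M.~Shapiro, who also proposed it for a
larger class of flags \cite[Conjecture 4.1]{So00}. Let $E$ be the standard flag. Let $U_{>0}$ be
the set of real lower unitriangular matrices in which every minor not forced to vanish by
triangularity is positive. We call $(F^1,\dots,F^r)$ \newword{positive} if
\begin{equation}\label{eq:positive}
F^i=g_iE\quad\text{for some }g_i\in\GL_n(\RR)\text{ with }g_i^{-1}g_{i+1}\in U_{>0}
\text{ for all } i<r.
\end{equation}
Flags osculating at real points $p_1<\cdots<p_r$ are the basic example. Total positivity also
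drives the proof by Karp and Purbhoo of the divisor form of the secant conjecture \cite{KP}. It is
therefore natural to look to positivity for an explanation of Conjecture \ref{conj:smooth}.

\subsection{Singular Schubert curves; results of this paper}
Our main result is that positivity does not force a Schubert curve to be smooth. It does not even
bound the number of branches, the multiplicity or the embedding dimension of a singular point.

\begin{thm}\label{thm:main}
Let $s\geq2$ and $m_1,\dots,m_s\geq 2$. Put $d=\sum m_i$ and $c=d-s$, and consider the partitions
\[
\alpha=(2c,c^s),\qquad \beta=((c+1)^s,1^s),\qquad \gamma=(c^s)
\]
for $G(2s+1,2d+2)$. There is a positive quadruple of flags $F^\bullet$ such that
$S((\gamma,\alpha,\gamma,\beta),F^\bullet)$ has pure dimension $\rho=1$, and has a non-real point
at which it is analytically isomorphic to the germ
\[
\{y_1^{m_1}=y_2^{m_2}=\cdots=y_s^{m_s}\}\subset(\CC^s,0).
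\]
\end{thm}

\begin{exa}\label{exa:node}
For $(m_1,m_2)=(2,2)$ we get a node on the curve in $G(5,10)$ with conditions
\[
(2,2),\quad (4,2,2),\quad (2,2),\quad (3,3,1,1).
\]
For $(m_1,m_2)=(2,3)$ we get a cusp on a curve in $G(5,12)$.
\end{exa}

The idea of the proof is as follows. The curve maps to $\PP^1$, and its fiber over a general point
$b$ is the set of $s$-dimensional invariant subspaces of a $d\times d$ matrix $T(b)$. Such a
subspace is a choice of $s$ eigenvalues. When several groups of eigenvalues collide at the same
value of $b$, the curve is locally a fiber product of branched covers, and so is singular. On the
boundary of the set of positive flags, $T(b)$ becomes a Jacobi matrix with a varying corner entry.
The spectrum of such a matrix can be prescribed, with any multiplicities. We then move into the
interior of the set of positive flags while holding the spectrum fixed.

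Singularities also occur when every condition is a single box $\square$. This is the case in which
Levinson describes the real locus by tableau promotion.

\begin{thm}\label{thm:boxes}
There is a positive $24$-tuple of flags $F^\bullet$ such that
$S((\square,\dots,\square),F^\bullet)\subset G(5,10)$ is a curve with a node.
\end{thm}

\subsection{The rational normal curve}
We do not settle Conjecture \ref{conj:smooth} as stated, since the flags above are not claimed to
osculate a rational normal curve. Theorems \ref{thm:main} and \ref{thm:boxes} show that a proof
must use more than positivity. We find the additional input for one infinite class of curves. As
before, these curves parametrize subsets of the roots of a moving polynomial. Write $\nu^\vee$ for
the complement of $\nu$ in the $k\times(n-k)$ rectangle.

\begin{thm}\label{thm:hook}
Conjecture \ref{conj:smooth} holds whenever one of the $\lambda_i$ is $\nu^\vee$ for a hook
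$\nu=(a+1,1^b)$.
\end{thm}

The number of points and the other partitions are arbitrary. The proof rests on an inequality for
the critical points of a polynomial with exactly one non-real root (Lemma \ref{lem:quarter}). It
forbids the simultaneous collisions used in Theorem \ref{thm:main}. For complex osculation points
these collisions do occur, and they produce many singular points at once.

\begin{thm}\label{thm:codim}
Conjecture \ref{conj:codim} is false. Let $\nu=(a+1,1^b)$ with $a,b\geq2$, let $r=a+b+1$, and let
$\lambda_\bullet=(\square,\dots,\square,\nu^\vee)$. Then $S(\lambda_\bullet,p_\bullet)$ is smooth
for general $p_\bullet$, but has at least $\binom{a+b-4}{b-2}$ singular points along a subset of
codimension one in $\Mo{r}$.
\end{thm}

The first of these counterexamples is $a=b=3$, in $G(4,8)$ with $r=7$.

\subsection{Related work}
The real geometry of Schubert curves was developed further in \cite{GL17,GLP}. Smoothness of
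complex points with ramification imposed at up to two points is studied in \cite{COP19}, and
Conjecture \ref{conj:smooth} is checked for five boxes on $G(2,5)$ in \cite[Example 4.3]{Lev}.

Our Schubert problem is a one-dimensional extension of Derksen's example \cite{Va06}, whose
solutions are invariant subspaces of a matrix. Lemma \ref{lem:jacobi} is classical; see
\cite{AT06}. Replacing a Schubert condition by a cluster of boxes is a standard device, used for
instance in \cite{Sp14}. The description of hook cells in Lemma \ref{lem:hookcell} is also not new:
compare \cite[Section 1.4]{LP21}, and the Bethe equations of the $\mathfrak{gl}(1|1)$ Gaudin model
\cite{MVY15}.

\subsection{Structure of this paper}
Section \ref{sec:background} recalls Schubert varieties and total positivity. We prove Theorem
\ref{thm:main} in Section \ref{sec:four} and Theorem \ref{thm:boxes} in Section \ref{sec:boxes}.
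Section \ref{sec:hook} contains the proofs of Theorems \ref{thm:hook} and \ref{thm:codim}.

\section{Schubert varieties and total positivity}\label{sec:background}

\subsection{Schubert varieties and Wronskians}\label{sec:wronskians}
For a flag $F$, let $F_i$ be its subspace of dimension $i$. For a partition
$\lambda=(\lambda^{(1)},\dots,\lambda^{(k)})$, we set
\[
\Omega(\lambda,F)=\{V:\dim(V\cap F_{n-k+i-\lambda^{(i)}})\geq i\text{ for all }i\},
\]
and write $\Omega^\circ(\lambda,F)$ for the open cell. The determinantal equations define the
reduced structure on $\Omega(\lambda,F)$. The intersection of two Schubert varieties for opposite
flags, a Richardson variety, is also reduced. See \cite{Br05}.

For osculating flags, we identify $\CC^n$ with the polynomials in $t$ of degree less than $n$. Then
$F_i(p)$ consists of the multiples of $(t-p)^{n-i}$, and $F_i(\infty)$ of the polynomials of degree
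less than $i$. We abbreviate $\Omega(\lambda,F(p))$ to $\Omega(\lambda,p)$. Let $\Wr(V)$ be the
Wronskian of a basis of $V$. We use the following facts \cite{EH83}, \cite[Section 2]{LP21}.
\begin{itemize}
\item If $V\in\Omega^\circ(\lambda,p)$, then $\Wr(V)$, viewed as a binary form of degree $k(n-k)$,
vanishes at $p$ to order exactly $|\lambda|$. The divisor $\Omega(\square,p)$ has equation
$\Wr(V)(p)=0$.
\item The cell $X^\nu=\Omega^\circ(\nu^\vee,\infty)$ consists of the spaces having a basis of degrees
$\nu^{(i)}+k-i$. The monic Wronskian is a finite surjection from $X^\nu$ to the space of monic
polynomials of degree $|\nu|$.
\end{itemize}

\subsection{Positive flags}
Let $e_1,\dots,e_n$ be the standard basis, so that $E_i=\langle e_1,\dots,e_i\rangle$. Let $E^-$ be
the opposite flag. Let $f$ be the nilpotent matrix with $fe_i=e_{i+1}$ for $i<n$, and let
$\sigma e_i=(-1)^ie_i$. Under $e_i\mapsto(-t)^{n-i}/(n-i)!$, the flag $\exp(pf)E$ becomes $F(p)$.
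We need three standard facts.
\begin{enumerate}
\item[(P1)] The set $U_{>0}$ is open in the real lower unitriangular group. It contains $\exp(pf)$
for $p>0$, and $\sigma U_{>0}\sigma=U_{>0}^{-1}$ \cite{Lu94}.
\item[(P2)] A real $m$-plane whose Pl\"ucker coordinates are all positive equals $uE_m$ for some
$u\in U_{>0}$. This is due to Rietsch; see \cite{BK23}.
\item[(P3)] Positivity of a tuple of real flags is an open condition. For $u,v\in U_{>0}$, the
quadruple $(v^{-1}E,E,uE,E^-)$ is positive \cite{FG06}.
\end{enumerate}

Now let $n=2d+2$. We rename the basis, with some signs:
\[
\eta_0=(-1)^de_1,\qquad \xi_i=(-1)^{d-i}e_{i+2}\quad(0\leq i\leq d),\qquad
\eta_l=e_{2d+3-l}\quad(1\leq l\leq d).
\]
For a matrix $M=(M_{il})_{0\leq i,l\leq d}$, let $\Gamma(M)$ be the $(d+1)$-plane spanned by the
vectors $\xi_i+\sum_lM_{il}\eta_l$. Put $M^*_{il}=(-1)^{i+l}M_{il}$. A matrix is
\newword{totally positive} if all its minors are positive, and \newword{totally nonnegative} if they
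are all nonnegative.

\begin{lemma}\label{lem:graphs}
Let $M$ and $N$ be totally positive. Then there is a positive quadruple $(F^1,E,F^3,E^-)$ with
$F^1_{d+1}=\Gamma(-N^*)$ and $F^3_{d+1}=\Gamma(M)$.
\end{lemma}

\begin{proof}
Write the spanning vectors of $\Gamma(M)$ as rows in the basis $e_1,\dots,e_n$, and multiply row $i$
by $(-1)^{d-i}$. Move the first column to the end and multiply it by $(-1)^d$; this permutes the
maximal minors without changing their signs. The result is an identity matrix followed by the block
$((-1)^{d-i}M_{il})$, with columns in the order $l=d,\dots,0$.

Each maximal minor is, up to sign, a minor of $M$ on some set $R$ of rows. The Laplace expansion
contributes the sign $(-1)^{\sum_{i\in R}(d-i)-\binom{|R|}2}$, which cancels the signs of the rows
and the reversal of the columns. Hence $\Gamma(M)$ has positive Pl\"ucker coordinates.

By (P2), we have $\Gamma(M)=uE_{d+1}$ and $\Gamma(N)=u'E_{d+1}$ with $u,u'\in U_{>0}$. Since
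$\sigma\xi_i=(-1)^i\xi_i$ and $\sigma\eta_l=-(-1)^l\eta_l$,
\[
\Gamma(-N^*)=\sigma\Gamma(N)=\sigma u'\sigma E_{d+1}.
\]
The lemma now follows from (P1) and (P3).
\end{proof}

We will use the matrices $G_\epsilon=(\epsilon^{(i-l)^2})_{0\leq i,l\leq d}$. They satisfy $G_0=I$ and
$G_\epsilon^*=G_{-\epsilon}$. For $0<\epsilon<1$ they are totally positive, being positive diagonal
rescalings of the Vandermonde matrices $(\epsilon^{-2il})$.

\section{Schubert curves for four flags}\label{sec:four}

We keep the notation of Theorem \ref{thm:main}. Note that
\[
|\alpha|+|\beta|+2|\gamma|=4sc+2s+2c=(2s+1)(2c+1)-1,
\]
so $\rho=1$. The condition $\gamma$ says that $\dim(V\cap F_{d+1})\geq s$. For matrices $M$ and $K$,
let $S(M,K)$ be the scheme defined by $\alpha$ at $E$, by $\beta$ at $E^-$, and by $\gamma$ at each of
$\Gamma(M)$ and $\Gamma(K)$.

\subsection{Invariant subspaces}
Put
\[
A=\langle\xi_0,\eta_0\rangle,\qquad X=\langle\xi_1,\dots,\xi_d\rangle,\qquad
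Y=\langle\eta_1,\dots,\eta_d\rangle.
\]
We identify $X$ and $Y$ with the space $\CC^d$ of row vectors, on which matrices act from the right.

The condition $\alpha$ says that $V$ meets $E_2=A$ in dimension at least $1$, and
$E_{d+2}=A\oplus X$ in dimension at least $s+1$. The condition $\beta$ says that $V$ meets $E^-_d=Y$ in
dimension at least $s$, and $E^-_{2d}=X\oplus Y$ in dimension at least $2s$. So the Richardson variety
$\Omega(\alpha,E)\cap\Omega(\beta,E^-)$ is
\[
\{V=\ell\oplus V_1\oplus V_2\}=G(1,A)\times G(s,X)\times G(s,Y).
\]
We write $\ell=\langle\xi_0+b\eta_0\rangle$, with $b\in\PP^1$. For a block matrix
\begin{equation}\label{eq:block}
M=\begin{pmatrix}M_{00}&v\\ u&C\end{pmatrix},\qquad\text{we put}\qquad
M(b)=C+\frac{uv}{b-M_{00}}.
\end{equation}

\begin{lemma}\label{lem:invariant}
Over the set of $b\in\CC-\{M_{00},K_{00}\}$ where $K(b)$ is invertible, $S(M,K)$ is isomorphic to
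the scheme of pairs $(b,V_1)$ such that $V_1$ is invariant under
\[
T(b)=-M(b)K(b)^{-1}.
\]
\end{lemma}

\begin{proof}
The condition at $\Gamma(M)$ is the vanishing of the minors of size $s+2$ of the map
$V\to\CC^n/\Gamma(M)$. Identify the target with $\CC\eta_0\oplus Y$. The generator of $\ell$ maps to
$(b-M_{00},-v)$, a vector $y\in V_2$ maps to $(0,y)$, and a vector $x\in V_1$ maps to $(-xu,-xC)$.

Thus $\ell\oplus V_2$ maps onto a subbundle of rank $s+1$ with quotient $Y/V_2$. The induced map
$V_1\to Y/V_2$ is $x\mapsto-xM(b)$. The minors generate the same ideal as the entries of this map, so
the condition is $V_1M(b)\subseteq V_2$. In the same way, the condition at $\Gamma(K)$ is
$V_1K(b)=V_2$. We eliminate $V_2$.
\end{proof}

Recall that a matrix is \newword{cyclic} if all its eigenspaces have dimension one. This is an open
condition, and a cyclic matrix has finitely many invariant subspaces. Let
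$\chi(x,b)=\det(x-T(b))$.

\begin{lemma}\label{lem:germ}
Let $b_0$ lie in the set of Lemma \ref{lem:invariant}. Suppose that $T(b_0)$ is cyclic, that
\[
\chi(x,b_0)=\prod_{i=1}^s(x-\tau_i)^{m_i}
\]
with the $\tau_i$ distinct, and that $\partial_b\chi(\tau_i,b_0)\neq0$ for all $i$. Then $S(M,K)$ has
a point over $b_0$ at which its germ is
\begin{equation}\label{eq:germ}
\{\chi(x_1,b)=\cdots=\chi(x_s,b)=0\}\ \cong\ \{y_1^{m_1}=\cdots=y_s^{m_s}\},
\end{equation}
where the left side is taken at $(\tau_1,\dots,\tau_s,b_0)$.
\end{lemma}

\begin{proof}
Near $b_0$, a cyclic vector identifies $\CC^d$ with $\CC[x]/(\chi)$, and $T(b)$ with multiplication by
$x$. Over any base ring $R$, a quotient of $R[x]/(\chi)$ that is locally free of rank $d-s$ equals
$R[x]/(h)$, where $h$ is the characteristic polynomial of $x$ on the quotient. So the scheme of
invariant subspaces is the scheme of factorizations $\chi=gh$, with $g$ monic of degree $s$.

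Near $g=\prod(x-\tau_i)$, the roots $x_1,\dots,x_s$ of $g$ are local coordinates, and $g$ divides
$\chi$ exactly when every $\chi(x_i,b)$ vanishes. By the implicit function theorem, the $i$-th equation
can be written as
\[
b-b_0=(x_i-\tau_i)^{m_i}w_i(x_i)
\]
with $w_i$ a unit. Take $y_i=(x_i-\tau_i)w_i(x_i)^{1/m_i}$ and eliminate $b$.
\end{proof}

\subsection{Jacobi matrices}
A \newword{Jacobi matrix} is a real symmetric tridiagonal matrix whose entries next to the diagonal
are positive. A positive definite Jacobi matrix is totally nonnegative, because each of its nonzero
minors is a product of principal minors and off-diagonal entries.

Let $e=(1,0,\dots,0)\in\CC^d$, and let $D=e^Te$. Let $\mathcal H$ be the open set of monic polynomials of
degree $d$ with all roots in the upper half-plane.

\begin{lemma}\label{lem:jacobi}
For $Q\in\mathcal H$ there are a $d\times d$ Jacobi matrix $J_Q$ and a number $\kappa_Q>0$, both depending
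smoothly on $Q$, such that
\[
\det(x-J_Q-i\kappa_QD)=Q(x).
\]
\end{lemma}

\begin{proof}
Let $\kappa_Q$ be the sum of the imaginary parts of the roots. Then $Q=q_0-i\kappa_Qq_1$, where $q_0$ and
$q_1$ are real and monic of degrees $d$ and $d-1$. By the Hermite--Biehler theorem, their roots are real
and strictly interlace. The Euclidean algorithm therefore takes the form
\[
q_{j-1}=(x-a_j)q_j-c_j^2q_{j+1}\quad(1\leq j<d),\qquad q_{d-1}=x-a_d,
\]
with $q_j$ monic of degree $d-j$, with $a_j$ real, and with $c_j>0$. These coefficients are smooth in $Q$.
Let $J_Q$ have diagonal entries $a_j$ and off-diagonal entries $c_j$. Expanding along the first row gives
\begin{equation}\label{eq:pencil}
\det(x-J_Q-\mu D)=q_0(x)-\mu q_1(x)
\end{equation}
for all $\mu\in\CC$. Take $\mu=i\kappa_Q$.
\end{proof}

\subsection{Construction of the flags}\label{sec:construction}
Choose distinct $\tau_1,\dots,\tau_s$ in the upper half-plane, and put $Q_0=\prod(x-\tau_i)^{m_i}$. Adding
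a real constant to all the $\tau_i$ adds the same scalar to $J_{Q_0}$. So we may assume that $J_{Q_0}$ is
positive definite. Fix $L>0$ so large that
\[
\widehat J_Q=\begin{pmatrix}L&e\\ e^T&J_Q\end{pmatrix}
\]
is positive definite for all $Q$ near $Q_0$. Define
\[
M_{Q,\epsilon}=G_\epsilon\widehat J_Q,\qquad K_\epsilon=-G_\epsilon^*,\qquad b_Q=L+\frac1{i\kappa_Q}.
\]
For $0<\epsilon<1$, the matrix $M_{Q,\epsilon}$ is totally positive by the Cauchy--Binet formula. By Lemma
\ref{lem:graphs}, the scheme $S(M_{Q,\epsilon},K_\epsilon)$ is then defined by a positive quadruple of flags.

Let $T_{Q,\epsilon}(b)$ be the matrix of Lemma \ref{lem:invariant}, and let $\chi_{Q,\epsilon}(x,b)$ be its
characteristic polynomial. Since $b_{Q_0}$ is not real and $K_0(b)=-I$, both are defined and smooth near
$(Q,\epsilon,b)=(Q_0,0,b_{Q_0})$. At $\epsilon=0$ we have
\[
T_{Q,0}(b)=J_Q+\frac{D}{b-L},\qquad\text{and so}\qquad \chi_{Q,0}(x,b_Q)=Q(x).
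\]
Thus the map
\begin{equation}\label{eq:diffeo}
Q\longmapsto\chi_{Q,\epsilon}(\,\cdot\,,b_Q),
\end{equation}
between real manifolds of dimension $2d$, is the identity for $\epsilon=0$. By the implicit function
theorem, for small $\epsilon$ there is a polynomial $Q_\epsilon$, tending to $Q_0$, which it sends
\emph{exactly} to $Q_0$. Moreover \eqref{eq:diffeo} is a local diffeomorphism at $Q_\epsilon$. Put
\[
S_\epsilon=S(M_{Q_\epsilon,\epsilon},K_\epsilon).
\]

We must check that $S_\epsilon$ has no components of excess dimension. For a square matrix $C$, a nonzero
column $u$, a nonzero row $v$, and $\mu=\mu_1/\mu_0\in\PP^1$, define the $d$-plane
\[
\Lambda(C,u,v;\mu)=\{(x,\,xC+tv):\ x\in\CC^d,\ t\in\CC,\ \mu_0t=\mu_1xu\}\subset X\oplus Y.
\]
It depends continuously on all its arguments. For $\mu\neq\infty$ it is the graph of $C+\mu uv$.

\begin{lemma}\label{lem:finite}
For small $\epsilon>0$, every fiber of the map $b:S_\epsilon\to\PP^1$ is finite.
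\end{lemma}

\begin{proof}
Let $M$ be as in \eqref{eq:block}, with $u,v\neq0$. Projection along $A$ identifies
$\Gamma(M)\cap(\ell\oplus X\oplus Y)$ with $\Lambda(C,u,v;1/(b-M_{00}))$. So each fiber has the form
\[
Z(\Lambda,\Lambda')=\{(V_1,V_2):\ V_1\oplus V_2\text{ meets both }\Lambda\text{ and }\Lambda'
\text{ in dimension}\geq s\}.
\]
Suppose that there are infinite fibers over points $b_\epsilon$, for a sequence $\epsilon\to0$. The
off-diagonal blocks of $K_\epsilon$ are $\epsilon(e+O(\epsilon))$ and its transpose. After passing to a
subsequence, $b_\epsilon$ tends to some $b_*\in\PP^1$, and the two planes tend to
\[
\Lambda=\Lambda\Big(J,e^T,e;\frac1{b_*-L}\Big),\qquad \Lambda'=\Lambda(-I,e^T,e;\mu'),
\]
where $J=J_{Q_0}$ and $\mu'=\lim\epsilon^2/(b_\epsilon+1)\in\PP^1$. By semicontinuity of fiber dimension,
$Z(\Lambda,\Lambda')$ is infinite. We show that it is finite.

If $b_*\neq-1$, then $\Lambda'$ is the graph of $-I$. If $b_*=-1$, then $\Lambda$ is the graph of
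$J-D/(L+1)$, which is positive definite because $J-D/L$ is. In either case one plane is the graph of an
invertible matrix $B$, so $V_2=V_1B$. Write the other plane as $\Lambda(B',e^T,e;\mu)$. Up to order and
multiples of $D$, the matrices $B$ and $B'$ are $J$ and $-I$.

\emph{Case 1: $\mu\neq\infty$.} Then $V_1$ is invariant under $(B'+\mu D)B^{-1}$. A nontrivial linear
combination of $B$ and $B'+\mu D$ is either tridiagonal with all entries next to the diagonal nonzero, or
diagonal with at most one zero entry. It therefore has corank at most one. So $(B'+\mu D)B^{-1}$ is cyclic,
and there are finitely many $V_1$.

\emph{Case 2: $\mu=\infty$.} Let $W$ be the projection to $X$ of
$(V_1\oplus V_2)\cap\Lambda(B',e^T,e;\infty)$. Then $W\subseteq V_1$, and its vectors have first coordinate
zero. Let $\pi$ be the map that sets the first coordinate to zero. The kernel of the projection onto $W$ is
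$V_2\cap\CC e$, so $\dim W\geq\dim\pi(V_2)$.

Both $\pi(WB)$ and $\pi(WB')$ lie in $\pi(V_2)$. In some order these spaces are $W$ and $WJ'$, where $J'$ is
$J$ with its first row and column deleted. Hence $W=\pi(V_2)$, and $W$ is invariant under the cyclic matrix
$J'$. This leaves finitely many $W$. If $e\in V_2$, then $V_2=W\oplus\CC e$; otherwise $V_1=W$. So there are
finitely many pairs $(V_1,V_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\epsilon>0$ small. Every component of $S_\epsilon$ has dimension at least $\rho=1$, so $S_\epsilon$ has
pure dimension one by Lemma \ref{lem:finite}.

We apply Lemma \ref{lem:germ} at the non-real point $b_{Q_\epsilon}$. The characteristic polynomial there is
$Q_0$, by construction. The other two hypotheses are open, so it suffices to check them at $\epsilon=0$. The
matrix $J_{Q_0}+i\kappa_{Q_0}D$ is cyclic, since it is tridiagonal with nonzero entries next to the diagonal.
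By \eqref{eq:pencil},
\[
\partial_b\chi_{Q_0,0}(\tau_i,b)=\frac{q_1(\tau_i)}{(b-L)^2},
\]
and this is nonzero because $q_1$ has only real roots.
\end{proof}

\section{Sections by Schubert divisors}\label{sec:boxes}

We prove Theorem \ref{thm:boxes} by splitting each condition of Example \ref{exa:node} into boxes while
keeping the node.

\subsection{Persistent nodes}
Let $\Phi_\theta$ be a holomorphic map from an open set of $\CC^{m+1}$ to $\CC^m$, depending smoothly on a
point $\theta$ of a \emph{real} manifold. Suppose that $\{\Phi_{\theta_0}=0\}$ has a node at $V$. Then the
differentials of the $m$ equations satisfy a linear relation $\mathbf c$ at $V$, unique up to scale.

Use $m-1$ of the equations to eliminate $m-1$ variables. What remains is a function of two variables with a
nondegenerate critical point. Let $\Delta(\theta)\in\CC$ be its critical value. The function $\Delta$ is
smooth, and $\{\Phi_\theta=0\}$ has a node near $V$ exactly when $\Delta(\theta)=0$. Up to a nonzero scalar,
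\[
d\Delta=\mathbf c\cdot\partial_\theta\Phi_\theta(V)\qquad\text{at }\theta_0.
\]
This is the Kodaira--Spencer map of the node, so it does not depend on the presentation of the family. We
call the node \newword{persistent} if $d\Delta$ has real rank two. By the implicit function theorem, every
small smooth perturbation of the family then has a member with a persistent node.

\begin{lemma}\label{lem:persistent}
The node of Example \ref{exa:node}, as constructed in Section \ref{sec:construction}, is persistent in the
family of all positive quadruples.
\end{lemma}

\begin{proof}
It is enough to vary $Q$ with $\epsilon$ fixed. The presentation on the left of \eqref{eq:germ} holds in
families. For a first-order variation $\dot\chi$ it gives
\[
d\Delta=\frac{\dot\chi(\tau_1,b_0)}{\partial_b\chi(\tau_1,b_0)}
-\frac{\dot\chi(\tau_2,b_0)}{\partial_b\chi(\tau_2,b_0)},\qquad b_0=b_{Q_\epsilon}.
\]
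This does not change if we add a multiple of $\partial_b\chi$ to $\dot\chi$. So we may take $\dot\chi$ to be
the derivative of \eqref{eq:diffeo}. That derivative is an arbitrary complex polynomial of degree less than
four, and hence $d\Delta$ is onto $\CC$.
\end{proof}

\subsection{Splitting a condition into boxes}

\begin{lemma}\label{lem:split}
Let $V\in\Omega^\circ(\lambda,0)$. There are real numbers $a_1<\cdots<a_{|\lambda|}$ and a family of
holomorphic maps $\Psi_\delta$ from a neighborhood of $V$ to $\CC^{|\lambda|}$, analytic in $\delta$ near $0$,
with the following properties.
\begin{enumerate}
\item[(i)] The map $\Psi_\delta$ is a submersion, and $\Psi_0$ defines $\Omega(\lambda,0)$.
\item[(ii)] For small $\delta\neq0$, the map $\Psi_\delta$ defines $\bigcap_l\Omega(\square,\delta a_l)$ in a
neighborhood of each of its zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of vanishing orders of $V$ at $0$. We use the chart of spaces with basis
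$t^i+\sum_{j\notin I}w_{ij}t^j$, for $i\in I$. Write $\Wr_w$ for the Wronskian of this basis. Split the
coordinates as $w^-=(w_{ij})_{j<i}$ and $w^+=(w_{ij})_{j>i}$. In this chart $\Omega(\lambda,0)$ is $\{w^-=0\}$,
while $\{w^+=0\}$ is the cell $X^\lambda$.

The Wronski map of $X^\lambda$ is finite and surjective. So for general real $a_l$, the equations
$\Wr_w(a_l)=0$ have a reduced solution on $\{w^+=0\}$. Near that solution they define a graph $w^-=H(w^+)$.

Now put $(\delta\cdot w)_{ij}=\delta^{j-i}w_{ij}$. Rescaling $t$ gives
$\Wr_w(\delta a)=\delta^{|\lambda|}\Wr_{\delta\cdot w}(a)$. Define
\[
\Psi_\delta(w)_{ij}=w_{ij}-\delta^{i-j}H_{ij}(\delta\cdot w^+)\qquad(j<i).
\]
Only positive powers of $\delta$ occur, and both properties follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Let $V$ be the node of Lemma \ref{lem:persistent}. It meets each subspace named in the four Schubert
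conditions in exactly the required dimension. Move the other subspaces of the four flags to nearby general
real positions. This changes neither the curve nor the positivity of the flags, and it puts $V$ in all four
open cells.

Let $\Theta$ be the manifold of quadruples $\theta=(g_1,\dots,g_4)$ as in \eqref{eq:positive}. It maps
submersively onto the positive quadruples of flags, so the node is persistent over $\Theta$. Apply Lemma
\ref{lem:split} to each of the four conditions, and translate the $i$-th set of equations by $g_i$. We
obtain $24$ equations $\Phi_{\theta,\delta}$, which for $\delta=0$ define the original family. So for small
$\delta>0$ there is a nearby $\theta$ for which $\{\Phi_{\theta,\delta}=0\}$ has a persistent node $V'$.

Near $V'$, this curve is the intersection of the Schubert divisors for the $24$ flags
\[
g_i\exp(\delta a_{i,l}f)E,
\]
which we order lexicographically in $(i,l)$. The quotient of two consecutive frames is either $\exp(pf)$ with
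$p>0$, or a unitriangular matrix close to $g_i^{-1}g_{i+1}$. By (P1), these flags form a positive tuple.

It remains to arrange that the intersection has dimension one everywhere. Let $W_1,\dots,W_{24}$ be the real
$5$-planes that define the divisors. Each divisor is smooth at $V'$. Its conormal line is spanned by a matrix
$R_j=v_j\otimes\varphi_j$, where $v_j$ spans $V'\cap W_j$ and the functional $\varphi_j$ kills $V'+W_j$. There
is a relation $\sum c_jR_j=0$, unique up to scale. If we move each $W_j$ by $Z_j\in\mathfrak{gl}_{10}(\RR)$,
then up to a scalar
\[
d\Delta=\sum_jc_j\operatorname{tr}(R_jZ_j).
\]
This has real rank two, since it does on the subfamily given by $\Theta$.

We claim that a single summand has real rank two. If not, each $R_j$ with $c_j\neq0$ can be rescaled to be
real. The unique relation is then a multiple of a real one, and $d\Delta$ has real rank one. This proves the
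claim.

Suppose that the summand is the $j$-th. After any small real motion of the other $23$ planes, we can restore
the node by moving $W_j$. We take those $23$ planes to be general. They cut out a surface that is smooth
\cite{Kl74}, and connected because it is a complete intersection of ample divisors. The surface is therefore
irreducible. The $j$-th divisor does not contain it, as their intersection is a curve near the node. Hence
the whole intersection is a curve. The flags remain positive by (P3).
\end{proof}

\section{The hook case}\label{sec:hook}

We return to osculating flags. Let $\nu=(a+1,1^b)$ and $N=|\nu|=a+b+1$. We place the condition $\nu^\vee$ at
$\infty$. When all the points are real, this can be done by a real M\"obius transformation.

\subsection{Factoring the derivative of the Wronskian}

\begin{lemma}\label{lem:hookcell}
The cell $X^\nu$ is isomorphic to the variety of triples $(Q,g,h)$ of monic polynomials, of degrees $N$, $a$
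and $b$, such that $Q'=Ngh$. Under this isomorphism, $Q$ is the monic Wronskian.
\end{lemma}

\begin{proof}
A space $V\in X^\nu$ has a basis whose degrees are $k+a$ together with $\{0,\dots,k-1\}-\{k-b-1\}$. Its elements
of degree less than $k$ form the kernel of a functional $\varphi$ on the polynomials of degree less than $k$.
We normalize $\varphi$ by $\varphi(x^{k-b-1})=1$; it kills all lower powers of $x$. Let $v\in V$ be monic of
degree $k+a$. It is unique modulo $\ker\varphi$.

To evaluate the Wronskian at $t$, we may replace $v$ by its Taylor polynomial of degree $k-1$ at $t$. Hence
$\Wr(V)$ is proportional to
\[
w(t)=\sum_{j<k}\frac{v^{(j)}(t)}{j!}\,\varphi\big((x-t)^j\big).
\]
The derivative telescopes:
\[
w'(t)=\frac{v^{(k)}(t)\,\varphi\big((x-t)^{k-1}\big)}{(k-1)!}.
\]
The two factors have degrees $a$ and $b$, and their leading coefficients do not depend on $V$. Let $Q,g,h$ be
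the monic multiples of $w$ and of these two factors.

Then $h$ determines $\varphi$, and $g$ determines the terms of $v$ of degree at least $k$. Finally, $Q(0)$
determines the remaining terms modulo $\ker\varphi$. These three data can be chosen freely, and they give a
polynomial inverse.
\end{proof}

We will also use the following elementary fact. For monic $g$ and $h$, the pairs $(\dot g,\dot h)$ with
$\deg\dot g<\deg g$ and $\deg\dot h<\deg h$ satisfy
\begin{equation}\label{eq:sylvester}
\dim\{(\dot g,\dot h):\ \dot gh+g\dot h=0\}=\deg\gcd(g,h).
\end{equation}

\subsection{Polynomials with one non-real root}

\begin{lemma}\label{lem:quarter}
Let $P$ be a nonconstant polynomial with only real roots. Let $\im z>0$, and put $Q=(t-z)P$.
\begin{enumerate}
\item[(i)] If $\tau$ is a multiple root of $Q'$ and $P(\tau)\neq0$, then $\im\tau\geq\frac14\im z$.
\item[(ii)] The derivative $Q'$ is not divisible by the square of a quadratic polynomial coprime to $P$.
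\end{enumerate}
\end{lemma}

\begin{proof}
By the Gauss--Lucas theorem, the roots of $Q'$ lie in the closed upper half-plane. Let $x_j$ be the roots of
$P$, listed with multiplicity, and let $\tau$ be as in (i). Then $\tau\neq z$, because $Q'(z)=P(z)\neq0$. Since
$Q'/Q$ and its derivative vanish at $\tau$, we have
\begin{equation}\label{eq:double}
\sum_j\frac1{x_j-\tau}=\zeta,\qquad \sum_j\frac1{(x_j-\tau)^2}=-\zeta^2,
\qquad\text{where }\zeta=\frac1{\tau-z}.
\end{equation}
The first equation shows that $\tau$ is not real. After a real affine change of variable, we may assume that
$\tau=i$.

Put $w_j=1/(1+x_j^2)$ and $W=\sum w_j>0$. Then
\[
\im\frac1{x_j-i}=w_j,\qquad \re\frac1{(x_j-i)^2}=w_j-2w_j^2.
\]
So $\im\zeta=W$, and the real part of the second equation in \eqref{eq:double} gives
\begin{equation}\label{eq:key}
W+(\re\zeta)^2=W^2+2\sum_jw_j^2\leq3W^2.
\end{equation}
Thus $W\geq\frac13$. From $z=i-1/\zeta$ we get
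\[
\im z=1+\frac W{|\zeta|^2}\leq1+\frac1W\leq4,
\]
which is (i).

The roots of $Q'$ have the same mean as those of $Q$. So their imaginary parts, which are nonnegative, sum to
$(1-1/\deg Q)\im z<\im z$. A square as in (ii) would contribute four roots, counted with multiplicity. By (i),
their imaginary parts alone would sum to at least $\im z$.
\end{proof}

\begin{rmk}
The inequality in \eqref{eq:key} uses that the residues of $P'/P$ are at least $1$, and not merely positive.
Nothing of this kind constrains the pencil \eqref{eq:pencil}, which is an arbitrary interlacing pencil. This is
the source of the difference between Theorems \ref{thm:main} and \ref{thm:hook}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:hook}]
Let $S=S(\lambda_\bullet,p_\bullet)$, with $\lambda_r=\nu^\vee$ and $p_r=\infty$. Put
\[
P=\prod_{i<r}(t-p_i)^{|\lambda_i|},
\]
which has degree $N-1$. We may assume that each $\lambda_i$ with $i<r$ is nonempty. We may also assume $N>1$,
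since otherwise $S$ is a line.

By Theorem \ref{thm:Lev}, it suffices to show that $\dim T_VS\leq1$ at a non-real point $V$. By Theorem
\ref{thm:MTV}, the remaining zero $z$ of $\Wr(V)$ is not in $\RR\PP^1$. So $V$ lies in all $r$ open cells, and it
corresponds to a triple $(Q,g,h)$ with $Q=(t-z)P$. After conjugating, we may assume $\im z>0$.

Write $g=g_0g_1$ and $h=h_0h_1$, where the monic factors $g_0$ and $h_0$ collect the roots at the $p_i$. Near $V$
on the Richardson variety $X^\nu\cap\Omega(\lambda_i,p_i)$, the Wronskian vanishes at $p_i$ to order exactly
$|\lambda_i|$. So the orders of $g$ and $h$ at $p_i$ have the constant sum $|\lambda_i|-1$. Both are upper
semicontinuous, hence both are constant near $V$.

Richardson varieties are reduced. It follows that a tangent vector to $S$ at $V$ has the form
\[
\dot Q=-\dot zP,\qquad \dot g=g_0\dot g_1,\qquad \dot h=h_0\dot h_1,
\]
with $\dot z\in\CC$, $\deg\dot g_1<\deg g_1$ and $\deg\dot h_1<\deg h_1$. It satisfies
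\begin{equation}\label{eq:tangent}
Ng_0h_0(\dot g_1h_1+g_1\dot h_1)=-\dot zP'.
\end{equation}

The square of $\gcd(g_1,h_1)$ divides $Q'$. By Lemma \ref{lem:quarter}, this gcd has degree at most one. If the
degree is zero, then $\dot z$ determines the tangent vector, by \eqref{eq:sylvester}.

If the degree is one, let $\tau$ be the common root. Then $P(\tau)\neq0$ and
$P(\tau)+(\tau-z)P'(\tau)=0$, so $P'(\tau)\neq0$. Evaluating \eqref{eq:tangent} at $\tau$ gives $\dot z=0$, and
\eqref{eq:sylvester} again gives $\dim T_VS\leq1$.
\end{proof}

\subsection{Fibers with many singular points}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Here $r=N$ and $P=\prod_{i<N}(t-p_i)$, with the $p_i$ distinct complex numbers. The general curve is smooth by
Theorem \ref{thm:hook}. By Lemma \ref{lem:hookcell}, the open subscheme $S\cap X^\nu$ is
\[
\{(z,g,h):\ ((t-z)P)'=Ngh\}.
\]
Suppose that, for some $z$, the polynomial $((t-z)P)'$ has two double roots and $a+b-4$ simple roots. Give one
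copy of each double root to $g$ and one to $h$. The simple roots can be distributed in $\binom{a+b-4}{b-2}$
ways. By \eqref{eq:sylvester}, the tangent space at each resulting point has dimension at least two. So all
these points of the curve $S$ are singular.

It remains to count the $p_\bullet$ for which such a $z$ exists. The monic polynomials $Q$ of degree $N$ whose
derivative has this pattern of roots form a family of dimension $N-2$. Indeed, we choose the $N-3$ distinct
roots of $Q'$ and a constant of integration. For a general constant, $Q$ has distinct roots, which we label
$p_1,\dots,p_{N-1},z$.

Forgetting $z$ is a map with finite fibers, because $z$ must be a critical value of the nonconstant rational
function $t+P/P'$. So the tuples $(p_1,\dots,p_{N-1})$ that arise form a constructible set of codimension one in
$\CC^{N-1}$. This set is invariant under affine transformations. It therefore has codimension one in $\Mo{N}$.
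For $a,b\geq3$ the binomial coefficient is at least two, which contradicts Conjecture \ref{conj:codim}.
\end{proof}

\begin{thebibliography}{MVY15}

\bibitem[AT06]{AT06} Yu.~Arlinski\u{\i} and E.~Tsekanovski\u{\i}, \emph{Non-self-adjoint Jacobi matrices with a
rank-one imaginary part}, J. Funct. Anal. \textbf{241} (2006).

\bibitem[BK23]{BK23} A.~M. Bloch and S.~N. Karp, \emph{On two notions of total positivity for partial flag
varieties}, Adv. Math. \textbf{414} (2023).

\bibitem[Br05]{Br05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological
studies of algebraic varieties, Birkh\"auser, 2005.

\bibitem[COP19]{COP19} M.~Chan, B.~Osserman and N.~Pflueger, \emph{The Gieseker--Petri theorem and imposed
ramification}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem[EH83]{EH83} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves},
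Invent. Math. \textbf{74} (1983).

\bibitem[FG06]{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller
theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006).

\bibitem[GL17]{GL17} M.~Gillespie and J.~Levinson, \emph{Monodromy and K-theory of Schubert curves via
generalized jeu de taquin}, J. Algebraic Combin. \textbf{45} (2017).

\bibitem[GLP]{GLP} M.~Gillespie, J.~Levinson and K.~Purbhoo, \emph{Schubert curves in the orthogonal
Grassmannian}, arXiv:1903.01673.

\bibitem[KP]{KP} S.~N. Karp and K.~Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski map and
positivity in real Schubert calculus}, arXiv:2309.04645.

\bibitem[Kl74]{Kl74} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math.
\textbf{28} (1974).

\bibitem[Lev]{Lev} J.~Levinson, \emph{One-dimensional Schubert problems with respect to osculating flags},
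Canad. J. Math. \textbf{69} (2017). Numbering follows arXiv:1504.06542.

\bibitem[LP21]{LP21} J.~Levinson and K.~Purbhoo, \emph{A topological proof of the Shapiro--Shapiro conjecture},
Invent. Math. \textbf{226} (2021).

\bibitem[Lu94]{Lu94} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry,
Progr. Math. \textbf{123}, Birkh\"auser, 1994.

\bibitem[MTV09]{MTV09} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Schubert calculus and representations of the
general linear group}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[MVY15]{MVY15} E.~Mukhin, B.~Vicedo and C.~Young, \emph{Gaudin models for $\mathfrak{gl}(m|n)$},
J. Math. Phys. \textbf{56} (2015).

\bibitem[So00]{So00} F.~Sottile, \emph{Real Schubert calculus: polynomial systems and a conjecture of Shapiro and
Shapiro}, Experiment. Math. \textbf{9} (2000).

\bibitem[Sp14]{Sp14} D.~E. Speyer, \emph{Schubert problems with respect to osculating flags of stable rational
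curves}, Algebr. Geom. \textbf{1} (2014).

\bibitem[Va06]{Va06} R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006).

\end{thebibliography}

\end{document}
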